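\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{questions}{Questions}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\def\H{\mathbb H}

\begin{document}

\title[Quantum modularity of Eichler integrals]{A short proof of the quantum modularity of half-integral weight Eichler integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Rolen showed that the Eichler integral of any cusp form of half-integral weight is a quantum modular form. We give a proof which needs only Euler's gamma integral, differentiation under the integral sign, and Cauchy's theorem. A cusp form, restricted to the vertical ray above a rational number and continued by zero below the real axis, is a Schwartz function. A single convolution of this function produces the Eichler integral above the axis and a period integral below it. The argument is the same in every weight, including $1/2$. It also gives strong quantum modularity and the formula for the asymptotic expansions in terms of $L$-values.
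\end{abstract}

\maketitle

\section{Introduction and statement of results}

Repeated integration destroys the modularity of a cusp form, but in a controlled way. Let $f(\tau)=\sum_{n\geq1}a_f(n)q^n$ be a cusp form of weight $k$, where $q:=e^{2\pi i\tau}$ and $\tau$ lies in the upper half-plane $\H$. Its Eichler integral is
\[
\widetilde f(\tau):=\sum_{n\geq1}a_f(n)n^{1-k}q^n.
\]
For integral $k\geq2$, Eichler \cite{Eichler} showed that $\widetilde f$ transforms in weight $2-k$ up to polynomials, which are given by integrals of $f(w)(w-\tau)^{k-2}$ between cusps. For half-integral $k$, this kernel has a branch point at $w=\tau$, and for $k=\frac12$ it is not even integrable there. Nevertheless, Lawrence and Zagier \cite{LZ} and Zagier \cite{ZagierVass} found that, for certain theta functions, a transformation law survives in the limits of $\widetilde f$ at rational points. These limits are among the original examples of quantum modular forms \cite{ZagierQMF}. Bringmann and Rolen \cite{BR} then established the following general result, whose terms are defined in Section 2.

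\begin{theorem}[Bringmann--Rolen]\label{main}
Let $k\in\frac12+\N_0$, $N\in4\N$, and $f\in S_k(N)$. The limit $\widetilde f(x):=\lim_{y\to0^+}\widetilde f(x+iy)$ exists for every $x\in\Q$, and it defines a strong quantum modular form of weight $2-k$ on $\Gamma_0(N)$. For each $\gamma\in\Gamma_0(N)$, the cocycle $\widetilde f|_{2-k}(1-\gamma)$ extends to a smooth function on $\R$ which is real-analytic on $\R\setminus\{\gamma^{-1}\infty\}$.
\end{theorem}

Integrals of Eichler's type are easy to transform when their variable lies in the lower half-plane. The difficulty is to connect them with the $q$-series $\widetilde f$ on the other side of the real axis. In \cite{BR} this is done by computing an asymptotic expansion on each side and comparing coefficients. The computation uses Mellin asymptotics, the continuation, trivial zeros and vertical growth of twisted $L$-functions, and identities for incomplete gamma, incomplete beta and hypergeometric functions.

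Other routes are known. Choi, Lim and Rhoades \cite{CLR} arrive at these quantum modular forms through mock modular forms. McSpirit and Rolen \cite{MR} use Borel--Laplace summation and median resummation to prove a transformation law on $\H$ itself, a refinement which we do not pursue. For false theta functions, Bringmann and Nazaroglu \cite{BN} derive such a law from a two-variable completion. Cheng, Coman, Fantini and Rella \cite{CCFR} treat $k=\frac12$ and $k=\frac32$, using a separate integral representation for each. The last two approaches work inside $\H$, where one has to contend with the branch point of the kernel.

The proof given here makes the connection in one step. We restrict $f$ to the vertical line through a rational number and declare it to be zero on the lower half of that line. Since $f$ is cuspidal, the resulting function $\phi$ is smooth, and hence so is
\[
t\longmapsto-\frac{d}{dt}\,\frac1{\Gamma(k)}\int_0^\infty\phi(t+u)u^{k-1}\,du .
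\]
This expression is the Eichler integral for $t>0$ and a period integral for $t<0$. The two therefore agree to all orders at $t=0$, and no coefficient has to be computed. The proof of Theorem \ref{main} involves no $L$-functions, no resummation, no paths around branch cuts, and no distinction between weights.

\medskip
\noindent{\it Two remarks.}

\noindent 1) The change of variables in Lemma \ref{relation} is Eichler's, and the idea of carrying it out in the lower half-plane is that of Lawrence and Zagier. Bruggeman, Choie and Diamantis \cite[Section 14]{BCD} use integrals ending at a cusp to construct quantum automorphic forms of general weight. The picture of a function passing smoothly through the rationals from one half-plane to the other is Zagier's \cite{ZagierQMF}.

\smallskip
\noindent 2) The convolution above is the classical Liouville--Weyl fractional integral. Fractional integrals of modular forms have been studied by Chamizo \cite{Chamizo}, Pribitkin \cite{Pribitkin} and Pastor \cite{Pastor}. What we add is the extension by zero, which reduces the comparison across the real axis to the smoothness of a convolution.
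\medskip

The explicit formulas of \cite{BR} can be read off afterwards. For $x\in\Q$ and $\operatorname{Re}(s)$ large, put $L_f(x;s):=\sum_{n\geq1}a_f(n)e^{2\pi inx}n^{-s}$. For $z$ in the lower half-plane $\H^-$, let
\[
f^*(z):=\frac{(-2\pi i)^{k-1}}{\Gamma(k-1)}\int_{\overline z}^{i\infty}f(w)(w-z)^{k-2}\,dw
\]
be the non-holomorphic Eichler integral. The next statement contains Corollary 1.2 and Proposition 2.1 of \cite{BR}.

\begin{corollary}\label{values}
For $f$ as in Theorem \ref{main} and $x\in\Q$, the function $L_f(x;s)$ extends to an entire function of $s$. Both $\widetilde f(x+\frac{it}{2\pi})$, as $t\to0^+$, and $f^*(x+\frac{it}{2\pi})$, as $t\to0^-$, have the asymptotic expansion
\[
\sum_{n\geq0}L_f(x;k-1-n)\frac{(-t)^n}{n!}.
\]
In particular, the quantum modular form of Theorem \ref{main} is $x\mapsto L_f(x;k-1)$.
\end{corollary}

Section 2 fixes the conventions and proves three elementary lemmas. Section 3 contains the convolution argument and deduces the two results above. Section 4 comments on the scope of the method.

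\section{Preliminaries}

\subsection{Half-integral weight cusp forms}
Powers are taken with argument in $(-\pi,\pi]$ unless we say otherwise. Fix $k\in\frac12+\N_0$ and $N\in4\N$. For $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma_0(N)$, let $\nu(\gamma):=\varepsilon_d^{-2k}(\frac cd)$ be the theta multiplier \cite{Shimura}. Here $(\frac cd)$ is the extended Jacobi symbol, and $\varepsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod4$. The space $S_k(N)$ consists of the holomorphic functions $f$ on $\H$ which satisfy
\begin{equation}\label{modular}
f(\gamma w)=\nu(\gamma)(cw+d)^kf(w)\qquad(\gamma\in\Gamma_0(N))
\end{equation}
and vanish at the cusps. The second condition says that, for every $\sigma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\operatorname{SL}_2(\Z)$, the Fourier expansion at $\sigma\infty$ has the form
\begin{equation}\label{cusp}
(cw+d)^{-k}f(\sigma w)=e^{i\lambda w}h\big(e^{i\lambda w}\big),
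\end{equation}
with $\lambda>0$ and $h$ holomorphic in the unit disk.

From now on we fix $f\in S_k(N)$. For $x\in\Q$, define a function on $\R$ by
\[
\phi_x(u):=\begin{cases}f\left(x+\frac{iu}{2\pi}\right)&\text{if }u>0,\\[2pt]0&\text{if }u\leq0.\end{cases}
\]

\begin{lemma}\label{schwartz}
The function $\phi_x$ is a Schwartz function. In particular, it vanishes to infinite order at $0$.
\end{lemma}

\begin{proof}
By the $q$-expansion, $\phi_x$ and its derivatives decay exponentially as $u\to\infty$. For smoothness, write $x=\frac ac$ with $\sigma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\operatorname{SL}_2(\Z)$ and $c>0$. The point $w=-\frac dc+\frac{2\pi i}{c^2u}$ satisfies $\sigma w=x+\frac{iu}{2\pi}$, so \eqref{cusp} gives
\[
\phi_x(u)=Au^{-k}e^{-\delta/u}\,h\big(\xi e^{-\delta/u}\big)\qquad(u>0),
\]
with constants $A\in\C$, $\delta>0$ and $|\xi|=1$. Both $u^{-k}e^{-\delta/u}$ and $e^{-\delta/u}$ are smooth on $\R$ when extended by zero, and hence so is $\phi_x$.
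\end{proof}

\subsection{Quantum modular forms}
For $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma_0(N)$, the action in weight $2-k$ is
\begin{equation}\label{slash}
g|_{2-k}\gamma(z):=\nu(\gamma)^{-1}(cz+d)^{k-2}g(\gamma z).
\end{equation}
Here $\arg(cz+d):=-\arg(c\overline z+d)$ for $z\in\H^-$, which is the principal value whenever $c\neq0$. For real $z\neq\gamma^{-1}\infty$, the argument is defined by continuity from $\H^-$.

\begin{remark}
Since $\nu(\gamma)^{-1}=(\frac{-4}d)\varepsilon_d^{2(2-k)}(\frac cd)$, this is the usual slash operator of weight $2-k$ with the character $(\frac{-4}{\cdot})$. The character is left implicit in the statement of Theorem 1.1 of \cite{BR}, but it appears in equation (2.4) there, on which that theorem rests. See also \cite[Section 2.2]{MR}.
\end{remark}

We use Zagier's notions \cite{ZagierQMF} in the following precise form.

\begin{defn}
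A function $g\colon\Q\to\C$ is a quantum modular form of weight $2-k$ on $\Gamma_0(N)$ if, for each $\gamma\in\Gamma_0(N)$, the cocycle $g|_{2-k}(1-\gamma)=g-g|_{2-k}\gamma$ is the restriction of a real-analytic function $r_\gamma$ on $\R\setminus\{\gamma^{-1}\infty\}$. It is strong if each value $g(x)$ is the constant term of a formal series $g_x\in\C[[z-x]]$, in such a way that $g_x-g_{\gamma x}|_{2-k}\gamma$ is the Taylor series of $r_\gamma$ at $x$ for all $\gamma$ and all rational $x\neq\gamma^{-1}\infty$.
\end{defn}

For $g=\widetilde f$, the series $g_x$ will be the asymptotic expansion of $\widetilde f(z)$ as $z$ tends to $x$ vertically.

\subsection{Period integrals}
For $\operatorname{Im}(z)\leq0$, consider the differential
\[
\omega_z:=\frac{(2\pi)^{k-1}}{\Gamma(k-1)}f(w)\left(\frac{w-z}i\right)^{k-2}\frac{dw}i .
\]
It is holomorphic on all of $\H$, because $\frac{w-z}i$ has positive real part. Integrals between cusps are taken along hyperbolic geodesics. Define
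\[
P_x(z):=\int_x^{i\infty}\omega_z\quad(x\in\Q),\qquad P_\infty:=0.
\]
Substituting $w=x+\frac{iu}{2\pi}$, we have, for $\operatorname{Re}(t)\leq0$,
\begin{equation}\label{period}
P_x\left(x+\frac{it}{2\pi}\right)=\frac1{\Gamma(k-1)}\int_0^\infty\phi_x(u)(u-t)^{k-2}\,du.
\end{equation}

\begin{lemma}\label{regular}
For $x\in\Q$, the function $P_x$ is smooth on $\H^-\cup\R$, holomorphic on $\H^-$, and real-analytic on $\R\setminus\{x\}$. Its derivatives may be computed under the integral sign in \eqref{period}.
\end{lemma}

\begin{proof}
Each $t$-derivative of the integrand is a constant multiple of $\phi_x(u)(u-t)^\alpha$ with $\alpha$ real. If $\operatorname{Re}(t)\leq0$ and $|t|\leq T$, then $u\leq|u-t|\leq u+T$. Hence $|\phi_x(u)|(u^\alpha+(u+T)^\alpha)$ is a majorant, and it is integrable by Lemma \ref{schwartz}. This proves smoothness up to the boundary.

For $t$ in a compact subset of $\C\setminus[0,\infty)$, the number $u-t$ avoids $(-\infty,0]$ and $|u-t|\asymp1+u$. So \eqref{period} defines a holomorphic function on $\C\setminus[0,\infty)$. In the variable $z=x+\frac{it}{2\pi}$, this domain contains $\H^-$ and $\R\setminus\{x\}$.
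\end{proof}

\begin{lemma}\label{relation}
Let $\gamma\in\Gamma_0(N)$ and $x\in\Q\setminus\{\gamma^{-1}\infty\}$. On $(\H^-\cup\R)\setminus\{\gamma^{-1}\infty\}$ we have
\begin{equation}\label{threeterm}
P_x-P_{\gamma x}|_{2-k}\gamma=P_{\gamma^{-1}\infty}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, it suffices to consider $z\in\H^-$. For $w\in\H$,
\[
\frac{\gamma w-\gamma z}i\,(cw+d)(cz+d)=\frac{w-z}i.
\]
The three arguments on the left add up to the argument on the right: this is clear at $w=\overline z$, and follows for all $w$ by continuity. We may therefore raise the identity to the power $k-2$ factor by factor. Using \eqref{modular} and $d(\gamma w)=(cw+d)^{-2}dw$, we see that the substitution $w\mapsto\gamma w$ turns $\omega_{\gamma z}$ into $\nu(\gamma)(cz+d)^{2-k}\omega_z$. Thus
\[
P_{\gamma x}|_{2-k}\gamma(z)=\int_x^{\gamma^{-1}\infty}\omega_z.
\]
If $c=0$, this is \eqref{threeterm}. Otherwise, apply Cauchy's theorem to the geodesic triangle with vertices $x$, $\gamma^{-1}\infty$, $\infty$, with its corners cut off. In the coordinate of \eqref{cusp}, each cut can be taken to be a horizontal segment of fixed length at height $Y$. Its contribution decays exponentially as $Y\to\infty$, and \eqref{threeterm} follows.
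\end{proof}

It remains to link $P_x$ with $\widetilde f$. The link is the following proposition, which is proved in the next section.

\begin{proposition}\label{glue}
For every $x\in\Q$, the function
\[
G_x(t):=\begin{cases}\widetilde f\left(x+\frac{it}{2\pi}\right)&\text{if }t>0,\\[2pt]P_x\left(x+\frac{it}{2\pi}\right)&\text{if }t\leq0\end{cases}
\]
is smooth on $\R$.
\end{proposition}

\section{Proof of Theorem \ref{main} and Corollary \ref{values}}

We integrate once more than the definition of $\widetilde f$ suggests, and differentiate afterwards. This keeps the kernel integrable in every weight.

\begin{proof}[Proof of Proposition \ref{glue}]
For $t\in\R$, set
\[
\Phi(t):=\frac1{\Gamma(k)}\int_0^\infty\phi_x(t+u)u^{k-1}\,du.
\]
Since $\phi_x$ is a Schwartz function and $k>0$, we may differentiate under the integral sign any number of times. So $\Phi$ is smooth on $\R$.

For $t>0$, insert the $q$-expansion and use $\int_0^\infty e^{-nu}u^{k-1}du=\Gamma(k)n^{-k}$. Everything converges absolutely, and
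\[
\Phi(t)=\sum_{n\geq1}a_f(n)n^{-k}e^{2\pi inx}e^{-nt}.
\]
For $t<0$, shift the variable of integration. As $\phi_x$ vanishes on $[t,0]$,
\[
\Phi(t)=\frac1{\Gamma(k)}\int_0^\infty\phi_x(u)(u-t)^{k-1}\,du.
\]
Differentiating these two formulas and comparing with the definition of $\widetilde f$ and with \eqref{period}, we get $G_x(t)=-\Phi'(t)$ for $t\neq0$. The same holds at $t=0$, since $G_x$ is continuous from the left by Lemma \ref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{glue}, the limit $\widetilde f(x)$ exists and equals $P_x(x)$ for every $x\in\Q$. Evaluating \eqref{threeterm} at $z=x$ therefore gives
\[
\widetilde f(x)-\widetilde f|_{2-k}\gamma(x)=P_{\gamma^{-1}\infty}(x)\qquad\big(x\in\Q\setminus\{\gamma^{-1}\infty\}\big).
\]
By Lemma \ref{regular}, the function $r_\gamma:=P_{\gamma^{-1}\infty}$ is smooth on $\R$ and real-analytic away from $\gamma^{-1}\infty$.

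For the strong statement, let $\widetilde f_x$ be the Taylor series of $P_x$ at $x$. It lies in $\C[[z-x]]$ by Lemma \ref{regular}. By Proposition \ref{glue} and Taylor's theorem, it is the asymptotic expansion of $\widetilde f(z)$ as $z$ tends to $x$ vertically. Taking Taylor series at $x$ in \eqref{threeterm} shows that $\widetilde f_x-\widetilde f_{\gamma x}|_{2-k}\gamma$ is the Taylor series of $r_\gamma$.
\end{proof}

The $L$-function enters only now, to identify the Taylor coefficients.

\begin{proof}[Proof of Corollary \ref{values}]
For $\operatorname{Re}(s)$ large, termwise integration gives
\[
L_f(x;s)=\frac1{\Gamma(s)}\int_0^\infty\phi_x(u)u^{s-1}\,du,
\]
and the right-hand side is entire by Lemma \ref{schwartz}. Differentiating \eqref{period} $n$ times at $t=0$, we find
\[
G_x^{(n)}(0)=\frac{(-1)^n}{\Gamma(k-1-n)}\int_0^\infty\phi_x(u)u^{k-2-n}\,du=(-1)^nL_f(x;k-1-n).
\]
This gives the expansion of $\widetilde f$. Finally, $f^*(z)=\int_{\overline z}^{i\infty}\omega_z$, so for $t<0$ we have
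\[
G_x(t)-f^*\left(x+\frac{it}{2\pi}\right)=\frac1{\Gamma(k-1)}\int_0^{|t|}\phi_x(u)(u+|t|)^{k-2}\,du.
\]
As $t\to0^-$, this is $O(|t|^M)$ for every $M$, because $\phi_x$ vanishes to infinite order at $0$. Hence $f^*$ has the same expansion.
\end{proof}

\section{Questions and outlook}

The proofs use neither the formula for $\nu$ nor the fact that $2k$ is an integer. They apply equally to a cusp form of any non-integral real weight $k>0$, with a unitary multiplier system on a subgroup of finite index in $\operatorname{SL}_2(\Z)$. The only change is that the Fourier exponents at each cusp form an arithmetic progression of positive real numbers, so that the leading factor in \eqref{cusp} becomes $e^{i\kappa w}$ with $\kappa>0$. This covers, for instance, the Dedekind eta function, whose Eichler integral underlies Kontsevich's function \cite{ZagierVass}. We end with two directions which we have not pursued.

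\begin{questions}\leavevmode
\begin{enumerate}
\item If $f$ does not vanish at the cusp $x$, then $\phi_x(u)$ acquires a multiple of $u^{-k}$ as $u\to0^+$. Does treating this term as a distribution give an equally short account of the non-cuspidal examples of Goswami and Osburn \cite{GO}?
\item For quantum modular forms of higher depth \cite{BKM}, one has to match the expansions of false theta functions with those of iterated Eichler integrals. Can this agreement also be explained by the smoothness of a single convolution, now in several variables?
\end{enumerate}
\end{questions}

\end{document}
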